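# MINIMAL TOPOLOGICAL DILATONIC SUPERGRAVITY THEORIES AND SUMS OF SQUARES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the smallest gauge algebras for $(m,n)$ topological dilatonic supergravity in two dimensions. Every identity expressing $|x|^2|y|^2$, with $x\in\mathbb R^m$ and $y\in\mathbb R^n$, as a signed sum of $r$ squares of bilinear forms gives a centrally extended super-Poincaré algebra with an invariant metric and dimension $(4+r\,|\,2m+2n)$. Conversely, every such algebra contains an identity of this kind. The algebra of Leite and Rivelles corresponds to the trivial identity, $r=mn$, and is minimal only for $\min(m,n)=1$. For $\min(m,n)\le9$ the least $r$ is the Hopf–Stiefel number, and we classify the minimal algebras. For $(8,8)$ supersymmetry the minimal algebra is unique and has 8 internal generators instead of 64. We construct the corresponding supergravity theories and find their conserved quantities.

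## 1. INTRODUCTION

Dilaton gravity in two dimensions is a setting in which questions about black holes can be answered exactly. The string inspired model (Callan 1992) without matter is a topological gauge theory, whose gauge algebra is a central extension of the Poincaré algebra with a nondegenerate invariant metric (Cangemi 1992). The same metric allows a WZW model to be built on this algebra (Nappi 1993).

Supersymmetric versions of the algebra were found for $(0,1)$ supersymmetry (Cangemi 1994) and for $(1,1)$ supersymmetry (Rivelles 1994). They have since been used in flat space holography (Afshar 2022, Rosso 2022). The general $(m,n)$ case was obtained by Leite and Rivelles (Leite 1994), who added $m+n$ odd generators and $mn$ even internal generators. Other work on extended dilaton supergravity uses the de Sitter type algebras $osp(N|2)$ (Cárdenas 2018) or nonlinear Poisson superalgebras (Ertl 2001, Bergamin 2004). As far as we know, the algebra of (Leite 1994) has remained the only one available for the string inspired model with general $(m,n)$, and it has not been determined which of its generators are necessary.

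In this paper we answer that question. Let $r(m,n)$ be the least $r$ for which there is an identity

$$(x_1^2+\dots+x_m^2)(y_1^2+\dots+y_n^2)=\pm z_1^2\pm\dots\pm z_r^2 \tag{1.1}$$

with each $z_a$ a real bilinear form in $x$ and $y$. This is Hurwitz's problem with signs allowed. We prove that *the least dimension of a centrally extended $(m,n)$ super-Poincaré algebra with an invariant metric is exactly*

$$\big(\,4+r(m,n)\ \big|\ 2m+2n\,\big). \tag{1.2}$$

The precise hypotheses are given in Section 2. Dropping the metric and the centrality of the extension gains nothing when $\min(m,n)\le9$. In general it can save no odd generator and at most half of the even ones. For $(N,N)$ supersymmetry the number of internal generators falls from $N^2$ to $O(N^{1.62})$, by a known bound on Eq.(1.1).

Two known ideas enter the construction. The first is that the Fierz identity in $D=3,4,6,10$ expresses the multiplicativity of the norm in a division algebra (Kugo 1983, Evans 1988). This identity underlies the Green algebra (Green 1989) and the Maxwell superalgebra (Bonanos 2010). The second is the double extension of a metric algebra by a derivation (Medina 1985, Benamor 1999). The facts we use about sums of squares are also due to others. What is new is the supergravity algebra for an arbitrary identity (1.1), the converse, and the classification.

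The paper is organized as follows. Section 2 contains the algebras and Section 3 proves their minimality. Section 4 classifies the minimal ones. In Section 5 we gauge them, and in Section 6 we comment on what remains open.

## 2. CENTRAL EXTENSIONS OF THE $(m,n)$ SUPER-POINCARÉ ALGEBRA

In a light-cone basis the algebra of (Cangemi 1992) is

$$[J,P_\pm]=\pm P_\pm,\qquad [P_+,P_-]=Z,\qquad [Z,J]=[Z,P_\pm]=0 . \tag{2.1}$$

We take $m,n\ge1$ and write the supersymmetry generators as $Q_+(x)$ and $Q_-(y)$, linear in $x\in\mathbb R^m$ and $y\in\mathbb R^n$. They satisfy

$$[J,Q_\pm]=\pm\tfrac12Q_\pm,\qquad \{Q_+(x),Q_+(x')\}=2\,x\!\cdot\!x'\,P_+,\qquad \{Q_-(y),Q_-(y')\}=2\,y\!\cdot\!y'\,P_- . \tag{2.2}$$

The signs of the two anticommutators are conventional, since they can be absorbed in $P_\pm$ and $Z$. The eigenvalue of $\mathrm{ad}\,J$ will be called the weight.

An *extension* is any finite dimensional real Lie superalgebra containing elements which obey Eqs.(2.1) and (2.2), with $Z\ne0$. Nothing is assumed about its other generators or brackets.

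A *metric extension* is an extension in which $Z$ is central and which carries an even, supersymmetric, nondegenerate invariant form with $\langle P_+,P_-\rangle\neq0$. The last condition says that the form is nondegenerate on Eq.(2.1), as the bosonic theory requires. We normalize it by $\langle P_+,P_-\rangle=-\frac12$.

A *composition formula* of size $[m,n,r]$ is a bilinear map $K:\mathbb R^m\times\mathbb R^n\to W$ such that

$$\big(K(x,y),K(x,y)\big)=|x|^2|y|^2 . \tag{2.3}$$

Here $W$ is an $r$ dimensional real space with a nondegenerate symmetric form $(\ ,\ )$ of any signature. In an orthonormal basis Eq.(2.3) is Eq.(1.1). For $k\in W$ we define $k_x\in\mathbb R^n$ and $k^y\in\mathbb R^m$ by

$$k_x\cdot y=k^y\cdot x=\big(k,K(x,y)\big).$$

Polarizing Eq.(2.3) in $y$ or in $x$ gives

$$K(x,y)_x=|x|^2y,\qquad K(x,y)^y=|y|^2x . \tag{2.4}$$

Given such a formula, let $\mathfrak g(K)$ have even generators $J,P_\pm,Z$ and $k\in W$, and odd generators $Q_+(x),Q_-(y),U_+(y),U_-(x)$. Besides Eqs.(2.1) and (2.2), its only nonzero brackets are

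$$\begin{aligned}
&\{Q_+(x),Q_-(y)\}=K(x,y), && [J,U_\pm]=\pm\tfrac12U_\pm,\\
&[P_+,Q_-(y)]=U_+(y), && [P_-,Q_+(x)]=U_-(x),\\
&[k,Q_+(x)]=-U_+(k_x), && [k,Q_-(y)]=-U_-(k^y),\\
&\{U_+(y),Q_-(y')\}=y\!\cdot\!y'\,Z,\qquad && \{U_-(x),Q_+(x')\}=-x\!\cdot\!x'\,Z .
\end{aligned}\tag{2.5}$$

The nonzero components of its metric are, up to graded symmetry,

$$\begin{gathered}
\langle P_+,P_-\rangle=\langle J,Z\rangle=-\tfrac12,\qquad \langle k,k'\rangle=(k,k'),\\
\langle U_+(y),Q_-(y')\rangle=-y\!\cdot\!y',\qquad \langle U_-(x),Q_+(x')\rangle=-x\!\cdot\!x' .
\end{gathered}\tag{2.6}$$

**Theorem 1.** *For every composition formula of size $[m,n,r]$, $\mathfrak g(K)$ is a metric extension of dimension $(4+r\,|\,2m+2n)$.*

To prove this we assign degrees

$$\deg J=0,\quad \deg Q=1,\quad \deg P=\deg k=2,\quad \deg U=3,\quad \deg Z=4. \tag{2.7}$$

All brackets add weights, so the Jacobi identities containing $J$ hold. They also add degrees, so the only other identities to check have total degree three or four. With $s=Q_+(x)+Q_-(y)$ and $p$ of degree two, these are the polarizations of

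$$[\{s,s\},s]=0,\qquad [p,\{s,s\}]=2\{[p,s],s\}. \tag{2.8}$$

We have $\frac12\{s,s\}=|x|^2P_++|y|^2P_-+K(x,y)$. Therefore

$$\tfrac12[\{s,s\},s]=U_+\big(|x|^2y-K(x,y)_x\big)+U_-\big(|y|^2x-K(x,y)^y\big),$$

which vanishes by Eq.(2.4). In the second identity both sides equal $2|y|^2Z$ for $p=P_+$, and both equal $-2|x|^2Z$ for $p=P_-$. For $p=k$ the left side is zero and the right side is $2(k^y\!\cdot x-k_x\!\cdot y)Z=0$.

The metric is clearly nondegenerate. It pairs opposite weights, so $\mathrm{ad}\,J$ is skew. It also pairs degree $d$ with degree $4-d$, so invariance reduces to two conditions:

$$[b,c]=-2\langle[J,b],c\rangle Z\quad(\deg b+\deg c=4),\qquad \langle[p,s],s'\rangle=\langle p,\{s,s'\}\rangle\quad(\deg s=\deg s'=1).$$

The first reproduces $[P_+,P_-]=Z$, $[k,P_\pm]=[k,k']=0$ and the brackets $\{U,Q\}$. For $p=P_\pm$ the second reproduces the last line of Eq.(2.6), and for $p=k$ it is the definition of $k_x$ and $k^y$. This proves Theorem 1.

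The earlier algebras are special cases. The choice $K(x,y)=x\otimes y$, with $r=mn$, gives the algebra of (Leite 1994) up to normalizations. For $m=n=1$ it gives that of (Rivelles 1994).

To see the full family, choose bases and write $K(x,y)=\Gamma^a_{iI}x_iy_IK_a$. Eq.(2.3) is equivalent to the following standard condition on the Gram matrix:

$$\Gamma_{aiI}\Gamma^a_{jL}=\delta_{ij}\delta_{IL}+B_{ijIL},\qquad B_{ijIL}=-B_{jiIL}=-B_{ijLI}. \tag{2.9}$$

Every such $B$ occurs, since we may take for $W$ the quotient of $\mathbb R^m\otimes\mathbb R^n$ by the kernel of the matrix (2.9). The algebra of (Leite 1994) is thus the point $B=0$ of a family with $\frac14m(m-1)n(n-1)$ parameters. Where the rank of the matrix drops, fewer internal generators are needed.

For $m=n=N=1,2,4,8$ we can take $K(x,y)=xy$, the product in $\mathbb R,\mathbb C,\mathbb H,\mathbb O$, so that $r=N$. Then $P_\pm$ and $K_a$ form a momentum in $N+2$ dimensions, and $Q,P,K,U$ close modulo $Z$ on the Green algebra.

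## 3. MINIMAL EXTENSIONS

The Hopf–Stiefel number $m\circ n$ is the least $r$ such that $(u+w)^r=0$ in $\mathbb F_2[u,w]/(u^m,w^n)$. A bilinear map is called nonsingular if it is nonzero whenever both arguments are nonzero. We use the theorem that a nonsingular bilinear map $\mathbb R^m\times\mathbb R^n\to\mathbb R^r$ exists only if $r\ge m\circ n$ (Hopf 1941, Stiefel 1941).

**Theorem 2.** *Every extension has at least $2m+2n$ odd generators, and its even part $\mathfrak g_{\bar0}$ satisfies*

$$\dim\mathfrak g_{\bar0}\ge4+m\circ n,\qquad \dim\mathfrak g_{\bar0}\ge\tfrac12\big(4+r(m,n)\big). \tag{3.1}$$

*Every metric extension satisfies*

$$\dim\mathfrak g_{\bar0}\ge4+r(m,n). \tag{3.2}$$

Theorems 1 and 2 together give Eq.(1.2).

For the proof, let $\mathfrak g$ be any extension and *define*

$$K(x,y)=\{Q_+(x),Q_-(y)\},\qquad U_+(y)=[P_+,Q_-(y)],\qquad U_-(x)=[P_-,Q_+(x)].$$

Separating the powers of $x$ and $y$ in the first identity of Eq.(2.8) gives

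$$[P_\pm,Q_\pm]=0,\qquad [K(x,y),Q_+(x)]=-|x|^2U_+(y),\qquad [K(x,y),Q_-(y)]=-|y|^2U_-(x). \tag{3.3}$$

The second identity, with $p=P_\pm$ and $s=Q_\mp$, gives

$$\{U_+(y),Q_-(y)\}=|y|^2Z,\qquad \{U_-(x),Q_+(x)\}=-|x|^2Z. \tag{3.4}$$

Since $Z\neq0$, each of the four linear maps $Q_\pm,U_\pm$ is injective.

The operator $z=\mathrm{ad}\,Z$ is nilpotent. Indeed it commutes with $\mathrm{ad}\,P_+$, so every power $z^l=[\mathrm{ad}\,P_+,\ \mathrm{ad}\,P_-\,z^{l-1}]$ is traceless.

*Odd generators.* Suppose that $Q_+(x)+U_+(y)=0$ with $(x,y)\ne0$. By injectivity both $x$ and $y$ are nonzero. Eq.(3.4) then gives $K(x,y)=-|y|^2Z$, and Eq.(3.3) becomes

$$|y|^2\,zQ_+(x)=-|x|^2Q_+(x).$$

This contradicts the nilpotency of $z$. So there are at least $m+n$ independent odd elements of weight $\frac12$. Exchanging the two chiralities gives $m+n$ more of weight $-\frac12$.

*Even generators.* Let $E$ be the space of even elements of weight zero. It contains $K(x,y)$ and the independent elements $J$ and $Z$. Counting $P_\pm$ we have $\dim\mathfrak g_{\bar0}\ge2+\dim E$.

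Suppose that $K(x,y)=\alpha J+\beta Z$ for some unit vectors $x,y$. Omitting the arguments, Eq.(3.3) gives

$$U_+=-(\tfrac12\alpha+\beta z)Q_+,\qquad U_-=(\tfrac12\alpha-\beta z)Q_- .$$

Since $[P_+,Q_+]=0$, it follows that

$$zQ_+=[P_+,U_-]=(\tfrac12\alpha-\beta z)U_+=(\beta^2z^2-\tfrac14\alpha^2)Q_+ .$$

As $z$ is nilpotent and $Q_+\ne0$, we must have $\alpha=0$. Then $(1-\beta^2z)zQ_+=0$, so $zQ_+=0$ and $U_+=0$. This contradicts Eq.(3.4). Therefore $K$ induces a nonsingular bilinear map into $E/\mathrm{span}(J,Z)$, and the Hopf–Stiefel theorem gives the first bound in Eq.(3.1).

Next choose a linear functional $\lambda$ with $\lambda(Z)=1$. Eqs.(3.3) and (3.4) give

$$|x|^2|y|^2=-\lambda\big(\{[K(x,y),Q_+(x)],Q_-(y)\}\big).$$

Expanding $K(x,y)$ in a basis of $E$ writes the right side as a sum of $\dim E$ products of two bilinear forms. Each product is a difference of two squares. Hence $r(m,n)\le2\dim E$, which gives the second bound in Eq.(3.1).

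*Metric extensions.* Invariance and Eq.(3.3) give

$$\begin{aligned}\langle K(x,y),K(x,y)\rangle&=\langle[K(x,y),Q_+(x)],Q_-(y)\rangle=-|x|^2\langle U_+(y),Q_-(y)\rangle\\&=-|x|^2\langle P_+,\{Q_-(y),Q_-(y)\}\rangle=|x|^2|y|^2 .\end{aligned}\tag{3.5}$$

A central element is orthogonal to every bracket, so $Z$ is orthogonal to $K(x,y)$ and to itself. On the other hand $\langle J,Z\rangle=\langle P_+,P_-\rangle\ne0$. Thus $K$ takes values in $E\cap Z^\perp$, which has dimension $\dim E-1$ and contains $Z$ in the radical of its form. Dividing by the radical gives a composition formula with $r\le\dim E-2$. This proves Eq.(3.2) and completes the proof of Theorem 2.

We now evaluate $r(m,n)$. The arguments are standard in the theory of composition formulas (Shapiro 2000).

Split $W$ orthogonally into positive and negative definite parts. By Eq.(2.3) the projection of $K$ on the positive part is nonsingular, so

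$$\text{the positive part of } W \text{ has dimension at least } m\circ n. \tag{3.6}$$

In particular $r(m,n)\ge m\circ n$.

For upper bounds we use the Hurwitz–Radon theorem (Hurwitz 1922, Radon 1922). It states that a definite formula of size $[m,d,d]$ exists exactly when $m\le h(d)$, where $h(2^{4p+q}\times\text{odd})=8p+2^q$ for $0\le q\le3$. We also use that formulas of sizes $[m,n_1,r_1]$ and $[m,n_2,r_2]$ add up to one of size $[m,n_1+n_2,r_1+r_2]$.

These facts give

$$r(m,n)=m\circ n\qquad\text{if }\min(m,n)\le9 . \tag{3.7}$$

To see this, use induction on $m\le9$, with $n$ arbitrary. Let $d$ be the least power of two with $d\ge m$. Then $h(d)\ge m$, so a formula $[m,d,d]$ exists. Write $n=ld+n'$ with $1\le n'\le d$. Since $(u+w)^d=w^d$ in the ring defining $m\circ n$, we have $m\circ n=ld+m\circ n'$. It is therefore enough to find a formula $[m,n',m\circ n']$.

If $m+n'>d$, then $(u+w)^{d-1}$ contains the nonzero term $u^{m-1}w^{d-m}$ modulo $(u^m,w^{n'})$. So $m\circ n'=d$, and we restrict the formula $[m,d,d]$. Otherwise $n'\le d-m<m$, and the induction hypothesis applies with the two arguments exchanged.

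By Eqs.(3.1) and (3.7), for $\min(m,n)\le9$ the dimension (1.2) is the least among all extensions, metric or not. For $(N,N)$ supersymmetry the numbers of internal generators are:

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| (Leite 1994) | 1 | 4 | 9 | 16 | 25 | 36 | 49 | 64 | 81 |
| minimum | 1 | 2 | 4 | 4 | 8 | 8 | 8 | 8 | 16 |

The algebra of (Leite 1994) is minimal when $\min(m,n)=1$ and in no other case. For $m,n\ge2$ one can replace four of the products $x_iy_I$ by the two components of a complex product.

For fixed $m$, choose $d$ with $h(d)\ge m$. Then $n\le r(m,n)\le d\lceil n/d\rceil$, so $r(m,n)-n$ stays bounded as $n$ grows.

For $m=n=N$, let $\sigma(N)$ be the least number of squares in Eq.(1.1) when complex bilinear forms are allowed. Signs can be absorbed by factors of $i$, and the real part of a complex square is a difference of two real squares. Hence

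$$\sigma(N)\le r(N,N)\le2\sigma(N). \tag{3.8}$$

Hrubeš proved $\sigma(N)=O(N^{1.62})$ (Hrubeš 2024), so there are metric $(N,N)$ extensions with $O(N^{1.62})$ generators. A recent preprint (arXiv:2612.34699, Theorem 35 and its extension to all $N$) writes $|x|^2|y|^2$ as a sum of $O\big(N^{\sqrt2}(\log N)^{1+2\sqrt2}\big)$ products of two integer bilinear forms. By Theorem 1 that bound carries over to the number of generators. Nothing else here depends on it.

## 4. CLASSIFICATION OF THE MINIMAL EXTENSIONS

Call a metric extension *reduced* if it has exactly $2m+2n$ odd generators and its even part is spanned by $P_\pm$ and $E$. Every $\mathfrak g(K)$ is reduced. By the proof of Theorem 2, so is every metric extension of the minimal dimension (1.2).

In a reduced extension the metric is nondegenerate on $E$ and on $\mathrm{span}(J,Z)$. We shift $J$ by a multiple of $Z$ so that $\langle J,J\rangle=0$, and let $W$ be the orthogonal complement of $J$ and $Z$ in $E$.

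**Theorem 3.** *Let $\mathfrak g$ be a reduced metric extension.*

*(a) It contracts to $\mathfrak g(K)$ for a composition formula $K$ with values in $W$.*

*(b) If $W$ is definite, $\mathfrak g$ is the orthogonal direct sum of some $\mathfrak g(K)$ and a compact Lie algebra.*

*(c) If $\min(m,n)\le9$, the minimal metric extensions are exactly the $\mathfrak g(K)$ with $K$ a positive definite formula of size $[m,n,m\circ n]$.*

We prove this by finding all the brackets. The odd part is spanned by $Q_\pm$ and $U_\pm$, and the only weights are $0,\pm\frac12,\pm1$. Hence $[P_\pm,U_\pm]=0$. Also $[P_\mp,U_\pm]=0$, by Eq.(3.3) and the centrality of $Z$.

For $k\in W$, the bracket $[k,P_\pm]$ is proportional to $P_\pm$. Its pairing with $P_\mp$ is $\pm\langle k,Z\rangle=0$, so it vanishes. Likewise, if $s$ has weight $\pm\frac12$, then $\{U_\pm,s\}$ is proportional to $P_\pm$. It vanishes because $\langle P_\mp,\{U_\pm,s\}\rangle=\langle[P_\mp,U_\pm],s\rangle=0$.

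Invariance gives the pairings $\langle U,Q\rangle$ of Eq.(2.6), and also $\langle U_+,U_-\rangle=-\langle Q_-,[P_+,U_-]\rangle=0$. Define a matrix $M$ by $Mx\cdot y=\langle Q_+(x),Q_-(y)\rangle$ and replace

$$Q_+(x)\to Q_+(x)+U_+(Mx).$$

By the brackets just found, this changes neither Eq.(2.2) nor $U_\pm$. It makes $\langle Q_+,Q_-\rangle=0$, so the metric is now exactly Eq.(2.6). Moreover $\langle J,K(x,y)\rangle=\frac12\langle Q_+(x),Q_-(y)\rangle=0$. So $K$ takes values in $W$, and by Eq.(3.5) it is a composition formula.

Pairing $[k,Q_\pm]$ with $Q_\mp$ fixes its $U$ component. Its $Q$ component defines a matrix $\rho_\pm(k)$:

$$[k,Q_+(x)]=Q_+(\rho_+(k)x)-U_+(k_x),\qquad [k,Q_-(y)]=Q_-(\rho_-(k)y)-U_-(k^y). \tag{4.1}$$

Applying $\mathrm{ad}\,P_\mp$ gives

$$[k,U_-(x)]=U_-(\rho_+(k)x),\qquad [k,U_+(y)]=U_+(\rho_-(k)y).$$

Invariance of the pairings $\langle U,Q\rangle$ shows that $\rho_\pm(k)$ are antisymmetric.

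The remaining brackets have weight zero, and we find them by pairing with $J$, $Z$ and $W$. The result is $\{U_+,U_-\}=0$, $[W,W]\subset W$ and

$$\{U_-(x),Q_+(x')\}=-x\!\cdot\!x'\,Z+R_+(x,x'),\qquad \{U_+(y),Q_-(y')\}=y\!\cdot\!y'\,Z+R_-(y,y'), \tag{4.2}$$

where $R_\pm\in W$ are given by

$$\big(k,R_+(x,x')\big)=-\rho_+(k)x\cdot x',\qquad \big(k,R_-(y,y')\big)=-\rho_-(k)y\cdot y' . \tag{4.3}$$

Thus $\mathfrak g$ differs from $\mathfrak g(K)$ only by $\rho_\pm$, $R_\pm$ and the bracket on $W$. Multiply each generator by $t^{\deg}$, with the degrees of Eq.(2.7). These extra terms acquire a factor $t^2$ and the other brackets are unchanged. The limit $t\to0$ proves (a).

For (b), use the Jacobi identity for $U_-(x),Q_+(x'),Q_+(x')$. Since $[P_+,U_-]=0$, it says that $R=R_+(x,x')$ commutes with $Q_+(x')$. By Eq.(4.1), $\rho_+(R)x'=0$. Then Eq.(4.3) gives

$$(R,R)=-\rho_+(R)x\cdot x'=x\cdot\rho_+(R)x'=0 .$$

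If $W$ is definite, this forces $R_+=0$ and hence $\rho_+=0$. In the same way $R_-=0$ and $\rho_-=0$. It follows that

$$[k,K(x,y)]=\{[k,Q_+(x)],Q_-(y)\}+\{Q_+(x),[k,Q_-(y)]\}=(k^y\!\cdot x-k_x\!\cdot y)Z=0 .$$

So the span $W_1$ of the $K(x,y)$ is central in $W$, and by invariance its orthogonal complement $W_2$ contains $[W,W]$. For $k\in W_2$ we have $k_x=k^y=0$, so $W_2$ commutes with all the other generators. It has a definite invariant metric and is therefore compact. This proves (b).

For (c), Eq.(3.7) gives $\dim W=m\circ n$. By Eq.(3.6), $W$ is positive definite and equal to $W_1$. Now (b) applies with $W_2=0$, which completes the proof.

We can also say when two of these algebras coincide. Consider an isometric isomorphism $\mathfrak g(K)\to\mathfrak g(K')$ fixing $J,P_\pm,Z$. It preserves weights and maps $W$ isometrically onto $W'$. It preserves the span of $U_\pm$, which is the image of $\mathrm{ad}\,P_\pm$ on the odd part. Modulo $U_\pm$ it acts on $Q_\pm$ by orthogonal matrices, because of Eq.(2.2). Hence it exists exactly when $K$ and $K'$ are related by isometries of $\mathbb R^m$, $\mathbb R^n$ and $W$.

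Up to such isometries, the only formulas of size $[N,N,N]$ are the products in $\mathbb R,\mathbb C,\mathbb H,\mathbb O$ (Hurwitz 1898, Shapiro 2000). Therefore *the minimal metric $(N,N)$ extension is unique for $N=1,2,4,8$*. For $N=8$ its dimension is $(12|32)$, compared with $(68|32)$ in (Leite 1994).

## 5. MINIMAL $(m,n)$ TOPOLOGICAL DILATONIC SUPERGRAVITY

We now gauge $\mathfrak g(K)$. Coefficients of odd generators are Grassmann odd and are taken out of brackets without signs. Fermionic one-forms commute under the wedge product, which is left implicit. The gauge potential is

$$\mathcal A=\omega J+e^+P_++e^-P_-+AZ+v^aK_a+Q_+(\psi_+)+Q_-(\psi_-)+U_+(\xi_+)+U_-(\xi_-). \tag{5.1}$$

Let $D=d+w\,\omega$ on the coefficient of a generator of weight $w$. The components of $F=d\mathcal A+\frac12[\mathcal A,\mathcal A]$ are

$$\begin{aligned}
F(J)&=d\omega, & F(Z)&=dA+e^+e^-+\xi_+\!\cdot\psi_--\xi_-\!\cdot\psi_+,\\
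F(P_\pm)&=De^\pm+\psi_\pm\!\cdot\psi_\pm,\quad & F_I(U_+)&=D\xi_{+I}+e^+\psi_{-I}-v^a\Gamma_{aiI}\psi_{+i},\\
F(Q_\pm)&=D\psi_\pm, & F_i(U_-)&=D\xi_{-i}+e^-\psi_{+i}-v^a\Gamma_{aiI}\psi_{-I},\\
F^a(K)&=dv^a+\Gamma^a_{iI}\psi_{+i}\psi_{-I}.
\end{aligned}\tag{5.2}$$

The action is $S=\int\langle\Phi,F\rangle$, with $\Phi$ a multiplet of Lagrange multipliers. In components,

$$S=\int\Big[\eta F(J)+\Lambda F(Z)+\kappa_aF^a(K)+\sum_\pm\big(\eta_\pm F(P_\pm)+\chi_\pm\!\cdot F(Q_\pm)+\zeta_\pm\!\cdot F(U_\pm)\big)\Big]. \tag{5.3}$$

Here $\eta$ is the dilaton. The field equation of $A$ makes $\Lambda$ constant, and it plays the role of the cosmological constant. Without the fermions and $v^a$, Eq.(5.3) is the action of (Cangemi 1992).

By Theorem 1 the action is invariant under $\delta\mathcal A=d\theta+[\mathcal A,\theta]$ and $\delta\Phi=[\Phi,\theta]$, and these transformations close off shell. For $\theta=Q_+(\epsilon_+)+Q_-(\epsilon_-)$ we obtain the supergravity transformations

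$$\begin{aligned}
\delta e^\pm&=2\psi_\pm\!\cdot\epsilon_\pm, & \delta\eta_\pm&=-\zeta_\pm\!\cdot\epsilon_\mp,\\
\delta\psi_\pm&=D\epsilon_\pm, & \delta\zeta_\pm&=\pm\Lambda\epsilon_\mp,\\
\delta A&=\xi_+\!\cdot\epsilon_--\xi_-\!\cdot\epsilon_+, & \delta\eta&=\tfrac12(\chi_-\!\cdot\epsilon_--\chi_+\!\cdot\epsilon_+),\\
\delta v^a&=\Gamma^a_{iI}(\psi_{+i}\epsilon_{-I}+\psi_{-I}\epsilon_{+i}),\quad & \delta\kappa_a&=\Gamma_{aiI}(\zeta_{+I}\epsilon_{+i}+\zeta_{-i}\epsilon_{-I}),\\
\delta\xi_{+I}&=e^+\epsilon_{-I}-v^a\Gamma_{aiI}\epsilon_{+i}, & \delta\chi_{+i}&=2\eta_+\epsilon_{+i}+\kappa_a\Gamma^a_{iI}\epsilon_{-I},\\
\delta\xi_{-i}&=e^-\epsilon_{+i}-v^a\Gamma_{aiI}\epsilon_{-I}, & \delta\chi_{-I}&=2\eta_-\epsilon_{-I}+\kappa_a\Gamma^a_{iI}\epsilon_{+i},
\end{aligned}\tag{5.4}$$

with $\delta\omega=\delta\Lambda=0$. For $\theta=U_+(\epsilon'_+)+U_-(\epsilon'_-)$ the fields $\zeta_\pm$ and $\kappa_a$ are inert, and $\delta\chi_\pm=\mp\Lambda\epsilon'_\mp$.

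The meaning of $r$ is easiest to see where $\Lambda\ne0$. Since $Z$ is central, these shifts of $\zeta_\pm$ under $Q$ and of $\chi_\pm$ under $U$ are exact for finite transformations. We can therefore set $\zeta_\pm=0$ and then $\chi_\pm=0$ by gauge transformations whose parameters are algebraic in $\Phi$. Next we shift

$$\xi_{+I}\to\xi_{+I}-\Lambda^{-1}\big(\eta_-\psi_{-I}+\kappa_a\Gamma^a_{iI}\psi_{+i}\big),\qquad \xi_-\to\xi_-+\Lambda^{-1}\eta_+\psi_+ .$$

The action becomes

$$S=\int\Big[\eta\,d\omega+\eta_+De^++\eta_-De^-+\Lambda(dA+e^+e^-)+\kappa_a\,dv^a+\Lambda(\xi_+\!\cdot\psi_--\xi_-\!\cdot\psi_+)\Big]. \tag{5.5}$$

This action is local and its fermions are auxiliary. The fields $\zeta_\pm$, whose elimination makes the action of (Leite 1994) non-local, are Goldstone fermions. A related on-shell decoupling was found for $N=1$ dilaton supergravity in (Strobl 1999).

Varying the bosonic gauge fields in Eq.(5.5) gives

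$$d\Lambda=d\kappa_a=0,\qquad d\eta=\eta_-e^--\eta_+e^+,\qquad d\eta_\pm=\pm(\eta_\pm\omega-\Lambda e^\mp). \tag{5.6}$$

There are thus $r+2$ conserved quantities: $\Lambda$, the black hole mass parameter $\eta_+\eta_-+\Lambda\eta$, and the $\kappa_a$. Before gauge fixing, Eq.(5.4) shows that the last of these are the invariants

$$\hat\kappa_a=\kappa_a-\Lambda^{-1}\Gamma_{aiI}\,\zeta_{-i}\zeta_{+I}. \tag{5.7}$$

Theories with different $r$ therefore have different numbers of conserved charges. The effective action of (Leite 1994) was obtained by selecting the solution $\hat\kappa_a=0$. That step removes the internal fields, but it introduces inverse powers of $\Lambda$ and gives up off-shell closure. Our minimality statements concern the gauge theory before such an elimination.

For $\Lambda=0$ supersymmetry can be unbroken. Consider a bosonic solution on a simply connected region. The connection is flat and $\Phi$ is covariantly constant, so the unbroken supersymmetries are the solutions of $\delta\chi_\pm=0$ at one point. In the four division algebra theories the matrix $\Gamma_\kappa=\kappa_a\Gamma^a$ obeys $\Gamma_\kappa^T\Gamma_\kappa=\kappa_a\kappa^a\,\mathbf 1$. By Eq.(5.4), a solution with $(\eta_\pm,\kappa_a)\ne0$ preserves half of the supersymmetries if $4\eta_+\eta_-=\kappa_a\kappa^a$, and none otherwise.

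## 6. CONCLUSIONS

We have shown that the $(m,n)$ supersymmetrization of the centrally extended Poincaré algebra is governed by the composition of sums of squares. All the $m+n$ extra odd generators of (Leite 1994) are necessary. Its $mn$ internal generators can be reduced to $r(m,n)$, and no metric extension has fewer. For $\min(m,n)\le9$ the minimum is explicit, it holds even without a metric, and the minimal metric algebras correspond to the definite formulas of size $[m,n,m\circ n]$.

When both $m$ and $n$ exceed nine, Eq.(1.2) remains exact, but the value of $r(m,n)$ is in general an open problem which we have not solved. By Eqs.(3.1) and (3.8), the least number of even generators of an arbitrary $(N,N)$ extension is within constant factors of $\sigma(N)$. For indefinite $W$ our classification holds only up to contraction.

Each $\mathfrak g(K)$ has the metric needed for a WZW model, and it would be interesting to study the resulting supersymmetric versions of the plane wave of (Nappi 1993). The boundary theories of (Afshar 2022, Rosso 2022) could also be extended to the unique minimal $(2,2)$, $(4,4)$ and $(8,8)$ models.
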